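# Supercuspidal support of modulo $\ell$-representations of reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a finite field of characteristic $p$ or a non-archimedean local field of residual characteristic $p$, and $k$ an algebraically closed field of characteristic $\ell\neq p$. We prove that the supercuspidal support of irreducible $k$-representations is unique for every reductive $F$-group of inner type A, for instance $\mathrm{SL}_m(D)$. We determine exactly when it is unique for the finite unitary groups. For absolutely almost simple groups of rank at least $23$, we show that it is unique for all $\ell$ if and only if the group is of inner type A.

## 1 Introduction

Let $F$ be the finite field $\mathbb F_q$ of characteristic $p$, or a non-archimedean local field with residue field $\mathbb F_q$. Let $\mathbf G$ be a connected reductive $F$-group and $G=\mathbf G(F)$. We consider smooth representations of $G$ over an algebraically closed field $k$ of prime characteristic $\ell\ne p$. Normalised parabolic induction and restriction are written $i$ and $r$. A Levi subgroup always comes from a parabolic subgroup defined over $F$, unless it is called twisted.

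The Bernstein decomposition of the category of complex representations is indexed by cuspidal supports. Modulo $\ell$, a cuspidal representation may be a subquotient of a properly induced one, and a finer invariant is needed.

**Definition 1.1.** A representation is *cuspidal* if its proper parabolic restrictions vanish. An irreducible representation is *supercuspidal* if it is not a subquotient of a representation induced from an irreducible representation of a proper Levi subgroup. The *supercuspidal support* of an irreducible $\pi$ is the set of pairs $(L,\tau)$, with $\tau$ supercuspidal, such that $\pi$ is a subquotient of $i_P^G\tau$ for some parabolic subgroup $P$ with Levi component $L$. We say that $G$ *has unique supports* if this set is a single conjugacy class for every $\pi$.

This property underlies the block decompositions of [Helm], [SeSt] and [Cui3]. It holds for $\mathrm{GL}_n$ over a finite field (James [Ja]), for $\mathrm{GL}_n$ over a local field (Vignéras [V2]), and for its inner forms (Mínguez and Sécherre [MS1]). Cui proved it for the Levi subgroups of $\mathrm{SL}_n(F)$ in [Cui1], [Cui2], and Kurinczuk treated the unramified group $\mathrm U(2,1)$ in [Ku]. On the other hand, Dudas found a counter-example for $\mathrm{Sp}_8(\mathbb F_q)$, which Dat lifted to the $p$-adic group [Da2].

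We say that $\mathbf G$ is *of inner type A* if its adjoint group is a product of groups $\mathrm{Res}_{F_i/F}\mathrm{PGL}_{m_i}(D_i)$. Here $F_i/F$ is finite separable and $D_i$ is a central division $F_i$-algebra. The centre of $\mathbf G$ is arbitrary, and the class is stable under passage to Levi subgroups. Our first result extends Cui's theorem to this class.

**Theorem 1.2.** *If $\mathbf G$ is of inner type A, then $G$ has unique supports.*

There is no restriction on $p$, on $\ell$, or on the characteristic of $F$. The theorem applies to $\mathrm{SL}_m(D)$, to its central quotients, and to all their Levi subgroups.

One would like to remove the word "inner". This is impossible, and over finite fields we can say exactly when the unitary groups fail.

**Theorem 1.3.** *Let $e$ be the order of $-q$ modulo $\ell$. The group $\mathrm U_n(q)$ fails to have unique supports if and only if*
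$$e \text{ is odd},\qquad e\ge 3,\qquad n\ge\max(2e,7).$$
*In this case uniqueness also fails for $\mathrm{SU}_n(q)$, and for the quasi-split unramified groups $\mathrm U_n$ and $\mathrm{SU}_n$ over any local field with residue field $\mathbb F_q$.*

Outside small rank, Theorem 1.2 has a converse.

**Theorem 1.4.** *Let $\mathbf G$ be absolutely almost simple of absolute rank $n$. Assume one of the following:*

1. *$n\ge 23$;*
2. *$n\ge 11$, and $F$ is finite or $\mathbf G$ is unramified;*
3. *$n\ge8$, $q\ge4$, and $F$ is finite or $\mathbf G$ is unramified.*

*Then $G$ has unique supports for every prime $\ell\neq p$ if and only if $\mathbf G$ is of inner type A.*

This falls short of a complete classification: finitely many Dynkin types of small rank are not covered. We also do not prove the positive half of Theorem 1.3 over local fields.

Section 2 concerns finite groups. The reduction of one non-unipotent character gives a linear inequality between decomposition numbers. This forces the Steinberg character of a unitary group to meet a second Harish-Chandra series. Such inequalities are a standard tool, and for $n\le 10$ the decomposition matrices involved are studied by Dudas and Malle [DuMa]. The equivalence of Bonnafé and Rouquier carries our examples to other types.

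Sections 3 and 4 prove Theorem 1.2. As in [Ta] and [Cui1], we restrict from a product of general linear groups, and we first obtain uniqueness up to conjugation by the larger group. Cui removes the remaining ambiguity with Whittaker models, which do not exist for $\mathrm{SL}_m(D)$ when $D\ne F$. We use instead an intermediate group, from which the supercuspidal representation is induced, and the multiplicity one of cuspidal subquotients. Finally, we lift the finite counter-examples by Dat's method, extended to arbitrary parahoric subgroups by means of [DHKM].

## 2 $k$-representations of finite groups

In this section $F=\mathbb F_q$, and $\chi^\circ$ denotes the reduction modulo $\ell$ of an ordinary character $\chi$. We refer to [DiMi] for Deligne–Lusztig theory.

### 2.1 Preliminaries

The following definition applies to finite and local fields alike. Let $\mathbf A_M$ be the maximal split central torus of $\mathbf M$, and $a(M)$ its dimension.

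**Definition 2.1.** An irreducible representation has *mixed support* if its supercuspidal support contains pairs $(M_1,\tau_1)$ and $(M_2,\tau_2)$ with $a(M_1)\ne a(M_2)$.

Two such pairs are not conjugate.

**Lemma 2.2** ([Hiss, Proposition 2.3]). *For a simple module $\tau$ with projective cover $P_\tau$, the following are equivalent:*

1. *$\tau$ is supercuspidal;*
2. *$P_\tau$ is cuspidal;*
3. *every irreducible character whose reduction contains $\tau$ is cuspidal.*

Indeed, $\dim\mathrm{Hom}(rP_\tau,\rho)$ is the multiplicity of $\tau$ in $i\rho$, and (2) is equivalent to (3) by Brauer reciprocity.

**Lemma 2.3.** *Let $f:\mathbf G\to\mathbf G_1$ be a projection onto a direct factor, or a homomorphism inducing an isomorphism of adjoint groups. If a simple $kG_1$-module $\varphi$ has mixed support, so does every constituent $\varphi'$ of $f^*\varphi$.*

*Proof.* In the first case, multiply each pair in the support of $\varphi$ by $(T,1)$, where $T$ is a minimal Levi subgroup of the other factor.

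In the second case, Levi subgroups correspond, $a(M)-a(G)$ is preserved, and $f^*$ commutes with $i$. Let $(M_1,\tau)$ be in the support of $\varphi$, and $M=f^{-1}(M_1)$. Then $\varphi'$ occurs in $i\tau'$ for a summand $\tau'$ of the semisimple module $f^*\tau$. It suffices to show that $\tau'$ is supercuspidal.

Suppose that $\tau'$ occurs in a properly induced $i\rho$ with $\rho$ simple. The central subgroup $\ker f$ acts trivially on $\tau'$, hence on $\rho$. The restriction of $P_\tau$ to $f(M)$ is projective and surjects onto $\tau'$, so it has a non-zero map to $i\rho$. This contradicts the cuspidality of $P_\tau$. ∎

### 2.2 Lusztig series and supercuspidal support

Assume that $q>2$ or that $\mathbf G$ is of classical type. Then Lusztig induction does not depend on the parabolic subgroup [BM].

Let $s\in G^*$ be a semisimple $\ell'$-element whose centraliser is a twisted Levi subgroup $\mathbf L^*$. Let $\mathbf L\subset \mathbf G$ be dual to $\mathbf L^*$, and $\hat s$ the linear character of $L$ attached to $s$. By the theorem of Bonnafé and Rouquier [BR], the map
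$$J_G=\pm R_L^G(\hat s\otimes -)$$
is induced by a Morita equivalence from the unipotent $\ell$-blocks of $L$ to the $\ell$-blocks of $G$ attached to $s$. In particular it gives bijections on irreducible characters and on simple modules, and preserves decomposition numbers. We call a simple module *unipotent* if it lies in a unipotent block.

Let $\mathbf M$ be the centraliser in $\mathbf G$ of a split torus of $\mathbf L$. There is a similar map $J_M$ from $L\cap M$ to $M$, and transitivity of Lusztig induction gives, on Grothendieck groups,
$$J_G\circ i_{L\cap M}^L=i_M^G\circ J_M. \tag{1}$$

**Proposition 2.4.** *Let $\varphi$ be a unipotent simple $kL$-module. The supercuspidal support of $J_G\varphi$ consists of the $G$-conjugates of the pairs $(M,J_M\tau)$, where $(L_1,\tau)$ runs over the support of $\varphi$ and $\mathbf M=C_{\mathbf G}(\mathbf A_{L_1})$. Moreover $a(M)=a(L_1)$.*

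*Hence $J_G\varphi$ has mixed support if $\varphi$ does, and its support is a single class if that of $\varphi$ is.*

*Proof.* Let $L_1$ be a Levi subgroup of $L$ and $\mathbf M=C_{\mathbf G}(\mathbf A_{L_1})$. Then $\mathbf M\cap\mathbf L=\mathbf L_1$ and $\mathbf A_M=\mathbf A_{L_1}$.

An irreducible character of $M$ is cuspidal if and only if it is orthogonal to all $R_T^M(\theta)$ with $a(T)>a(M)$, and likewise for $L_1$. The isometry $J_M$ matches, up to sign, the Deligne–Lusztig characters of the two series, with the same tori. So it preserves cuspidality of characters in both directions. By Lemma 2.2, a unipotent $\tau$ is supercuspidal if and only if $J_M\tau$ is. By (1), $\varphi$ occurs in $i\tau$ if and only if $J_G\varphi$ occurs in $iJ_M\tau$.

It remains to see that every pair $(M,\rho)$ in the support of $J_G\varphi$ arises in this way. The module $\rho$ lies in the series of an element of $M^*$ that is $G^*$-conjugate to $s$. After conjugation we may assume that this element is $s$. Then $L_1=L\cap M$ is a Levi subgroup of $L$, and $\rho=J_M\tau$ for a unipotent simple $\tau$. Put $\mathbf M'=C_{\mathbf G}(\mathbf A_{L_1})\subset\mathbf M$. Formula (1) for $M$ gives $\rho=i_{M'}^MJ_{M'}\tau$. Since $\rho$ is supercuspidal, $M'=M$. ∎

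### 2.3 Unitary groups

Let $G=\mathrm U_n(q)$, and let $e$ be the order of $-q$ modulo $\ell$. The unipotent characters $\chi_\lambda$ are labelled by the partitions of $n$, with $\chi_{(1^n)}=\mathrm{St}$. Put $\Delta_t=(t,t-1,\dots,1)$ and $b(\lambda)=\sum_i\binom{\lambda_i}2$. We use three known facts.

**(U1)** ([LS], [FS2].) Let $\chi^\lambda$ be the character of $S_n$ attached to $\lambda$. Then
$$\chi_\lambda=(-1)^{\lfloor n/2\rfloor+b(\lambda)}\,\frac1{n!}\sum_{w\in S_n}\chi^\lambda(w)R_{T_w}^G(1).$$
The character $\chi_\lambda$ is cuspidal if and only if $\lambda$ is some $\Delta_t$. The $\chi_\lambda$ with $2$-core $\Delta_t$ are the constituents of the character induced from $\chi_{\Delta_t}\boxtimes1$ on
$$M_t=\mathrm U_{|\Delta_t|}(q)\times \mathrm{GL}_1(q^2)^{(n-|\Delta_t|)/2}.$$

**(U2)** ([Ge].) The unipotent simple modules can be labelled $\varphi_\lambda$ so that $\varphi_\lambda$ occurs once in $\chi_\lambda^\circ$, and occurs in $\chi_\nu^\circ$ only if $\nu\le\lambda$ in the dominance order.

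**(U3)** ([FS1], [FS2].) Let $e\ge2$. Two unipotent characters lie in the same block if and only if their partitions have the same $e$-core. An $e$-core labels a character of defect zero. For odd $e$, a unipotent block of $e$-weight one has cyclic defect, and its Brauer tree is a line. The unipotent characters on each side of the exceptional vertex have a common $2$-core.

For a rim hook $\lambda/\mu$, let $h(\lambda/\mu)$ be its number of rows minus one.

**Lemma 2.5.** *Let $e$ be odd and $\mu$ a partition of $n-e$. Then*
$$\sum_\lambda(-1)^{h(\lambda/\mu)+b(\lambda)-b(\mu)}\chi_\lambda^\circ \tag{2}$$
*is a non-negative combination of simple modules. The sum runs over the partitions obtained by adding a rim hook of length $e$ to $\mu$.*

*Proof.* Consider the twisted Levi subgroup $K=\mathrm U_1(q^e)\times\mathrm U_{n-e}(q)$, and a character $\theta$ of order $\ell$ of its first factor. The corresponding element of $G^*$ has $e$ distinct eigenvalues different from $1$, so its centraliser is dual to $K$. Hence
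$$\rho=(-1)^{\lfloor n/2\rfloor+\lfloor (n-e)/2\rfloor}R_K^G(\theta\boxtimes\chi_\mu)$$
is an irreducible character. Replacing $\theta$ by $1$ does not change the values on $\ell'$-elements. By (U1) and the Murnaghan–Nakayama rule, $\rho^\circ$ is therefore the sum (2). ∎

In weight one, the characters $\rho$ of this proof are the exceptional characters of the block.

**Proposition 2.6.** *Let $e\ge3$ be odd. Suppose that $n=2e+1$, or that $n=2e$ and $e\ge5$. Then $\mathrm{St}^\circ$ has a constituent with mixed support.*

*Proof.* If $n=2e+1$, put $\mu=(1^{e+1})$, $\lambda=(2^e,1)$ and $t=2$. The sum (2) is
$$\mathrm{St}^\circ-\chi_\lambda^\circ+\sum_{\nu_1\ge3}c_\nu\chi_\nu^\circ$$
for some integers $c_\nu$. If $n=2e$, put $\mu=(1^e)$, $\lambda=(3,2^{e-2},1)$ and $t=3$. The sum (2) is
$$\mathrm{St}^\circ-\chi_{(2^e)}^\circ-\chi_\lambda^\circ+\sum_{\nu_1\ge4}c_\nu\chi_\nu^\circ .$$
In both cases, (U2) shows that $\varphi_\lambda$ occurs in $\chi_\lambda^\circ$ and in no term of the last sum. By Lemma 2.5 it occurs in $\mathrm{St}^\circ$. So its support contains $(T,1)$, with $T$ a minimal Levi subgroup.

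The $2$-core of $\lambda$ is $\Delta_t$. We claim that $\chi_{\Delta_t}^\circ$ is simple and supercuspidal.

- If $e>2t-1$, then $\Delta_t$ is an $e$-core, and the character is cuspidal of defect zero.
- Otherwise $(e,t)$ is $(3,2)$ or $(5,3)$, and the weight is one. No other partition of the same size has $2$-core $\Delta_t$. By (U3), $\chi_{\Delta_t}$ is an end vertex joined to the exceptional vertex. The exceptional characters are cuspidal, since the group $K$ above is then an anisotropic torus.

Lemma 2.2 gives the claim in both cases. By (U1), the support of $\varphi_\lambda$ also contains $(M_t,\chi_{\Delta_t}^\circ\boxtimes1)$, and $a(M_t)<a(T)$. ∎

**Proposition 2.7.** *Suppose that $e$ is even, or $e=1$, or $n<\max(2e,7)$. Then the support of a unipotent simple $kG$-module $\varphi$ is a single class.*

*Proof.* Let $(M,\tau)$ be in the support of $\varphi$. Then $\tau$ is unipotent. All class functions on $M$ are uniform, so $\tau$ occurs in the reduction of a unipotent character. That character is cuspidal by Lemma 2.2.

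So, up to conjugation, $(M,\tau)=(M_t,\theta\boxtimes1)$, where $\theta$ is a supercuspidal constituent of $\chi_{\Delta_t}^\circ$ and $|\Delta_t|\equiv n \pmod 2$. Moreover $\varphi$ occurs in some $\chi_\lambda^\circ$ with $2$-core $\Delta_t$. We show that $\varphi$ determines $t$ and $\theta$.

*Case $e$ even.* The hook lengths of $\Delta_t$ are odd, so $\chi_{\Delta_t}$ has defect zero and $\theta=\chi_{\Delta_t}^\circ$. The block of $\varphi$ determines the $e$-core of $\lambda$, hence its $2$-core.

*Case $e=1$.* Suppose $t\ge2$, and let $\mu$ be $\Delta_t$ with the last box of its second column removed. The coefficient of $\chi_{\Delta_t}^\circ$ in (2) is $-1$. So $\theta$ occurs in the reduction of another unipotent character, which is not cuspidal. This contradicts Lemma 2.2. Thus $t\le1$, and the parity of $n$ determines $t$, with $\theta$ trivial.

*Case $e\geq 3$ odd and $n<2e$.* All weights are at most one. By (U3), two unipotent characters with a common constituent have the same $2$-core. Also $\chi_{\Delta_t}$ has defect zero or is an end vertex, so $\theta=\chi_{\Delta_t}^\circ$.

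*Case $e=3$ and $n=6$.* Here $t=3$ if $\varphi$ is supercuspidal, and $t=0$ otherwise. ∎

*Proof of Theorem 1.3 for finite groups.* Let $e\ge3$ be odd and $n\ge n_0=\max(2e,7)$. Take $s\in \mathrm U_n(q)$ with eigenvalue $1$ of multiplicity $n_0$, and a non-trivial $(q+1)$-th root of unity of multiplicity $n-n_0$. This is an $\ell'$-element with centraliser $\mathrm U_{n_0}(q)\times\mathrm U_{n-n_0}(q)$. Proposition 2.6, Lemma 2.3 and Proposition 2.4 give a module with mixed support for $\mathrm U_n(q)$. Lemma 2.3 then gives one for $\mathrm{SU}_n(q)$.

Now suppose that the condition of the theorem fails. The centraliser of any semisimple element is a twisted Levi subgroup. It is a product of general linear groups and of groups $\mathrm U_m(q^d)$, with $d$ odd and $md\le n$. The order of $-q^d$ modulo $\ell$ is $e'=e/\gcd(e,d)$.

If $e$ is even or equal to $1$, then so is $e'$. If $n<\max(2e,7)$, then either $m<7$ or $m<2e/d\le 2e'$. So Proposition 2.7 applies to every unitary factor, and [Ja] to every linear factor. Proposition 2.4 concludes the proof. ∎

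### 2.4 Groups of other types

**Proposition 2.8.** *Suppose that the adjoint group of $\mathbf G$ has an absolutely simple factor of rank $n$ which is not of inner type A. Suppose that $n\ge11$, or that $n\ge8$ and $q\ge4$. Then for some $\ell\ne p$ there is a simple $kG$-module with mixed support.*

*Proof.* If $q\ge3$, the integer $q^2-q+1$ exceeds $3$ and is not divisible by $9$. So it has a prime factor $\ell\ne3$, and $e=3$ for this prime. We then put $m=7$. If $q=2$, take $\ell=11$, so that $e=5$, and put $m=10$.

Proposition 2.6 gives a unipotent module of $\mathrm U_m(q)$ with mixed support. It is trivial on the centre, so it descends to $\mathrm{PGU}_m(q)$, together with its support.

By Lemma 2.3 we may assume that $\mathbf G$ is simple and adjoint. Then $\mathbf G^*$ is simply connected, and centralisers of semisimple elements are connected. By Lemma 2.3 and Proposition 2.4, it suffices to find an $\ell'$-element $s\in G^*$ whose centraliser is a twisted Levi subgroup with a factor of type ${}^2A_{m-1}$ over $\mathbb F_q$.

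Let $\zeta\in\mathbb F_{q^2}^\times$ have order $q+1$. All the elements constructed below have order dividing $2(q^2-1)$, which is prime to $\ell$.

*Type ${}^2A_n$.* If $q\ge3$, choose $u\in\mathbb F_{q^2}^\times$ with $u^{q-1}=\zeta^7$ and $u^{q+1}\ne1$. This is possible: the solutions of the first equation form a coset of $\mathbb F_q^\times$, and for $q=3$ they have order $8$. Take $s\in\mathrm{SU}_{n+1}(q)$ with eigenvalues $\zeta$ (seven times), $u$, $u^{-q}$, and the others equal to $1$. If $q=2$, take the eigenvalues $\zeta$ (ten times), $\zeta^{-1}$, and the others equal to $1$.

*Types $B,C,D,{}^2D$ with $q\ne3$.* The natural module of $G^*$ has a non-degenerate subspace underlying an $m$-dimensional hermitian space over $\mathbb F_{q^2}$. Let $s_0$ act by $\zeta$ on this subspace and trivially on its orthogonal complement. Its square lifts to a semisimple element $s\in G^*$. Since $\zeta^4\ne1$, the roots trivial on $s$ form a Levi subsystem with a component of type ${}^2A_{m-1}$.

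*The same types with $q=3$.* Here $n\ge11$, so $G^*$ contains $\mathrm{SU}_9(3)$. Take the element with eigenvalues $\zeta$ (seven times), $u$, $u^{-3}$, as above. On the natural module of $G^*$ its eigenvalues are $\zeta^{\pm1}$, the four primitive eighth roots of unity, and $1$. Its centraliser has the required form.

*Type $E_8$.* Here $q\ge4$. Choose a maximal torus on which Frobenius acts by $x\mapsto x^{-q}$. Let $s=\omega_3^\vee(\zeta)$, where $\omega_3^\vee$ is the third fundamental coweight in Bourbaki's numbering. Every root satisfies $|\langle\alpha,\omega_3^\vee\rangle|\le4<q+1$. So the centraliser is a twisted Levi subgroup of type $A_1\times{}^2A_6$. ∎

## 3 Restriction to subgroups containing the derived group

Now $F$ is finite or local. Let $\mathbf T$ be an $F$-torus, and put
$$\tilde G=\prod_i\mathrm{GL}_{m_i}(D_i)\times T,\qquad \tilde G^1=\prod_i\mathrm{SL}_{m_i}(D_i).$$
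Let $H$ be the group of points of a connected reductive subgroup with the same derived group as $\tilde G$. The Levi subgroups of $\tilde G$ have the same form as $\tilde G$.

Let $H_0$ be $H$, or an open subgroup of finite index of $\tilde G$ containing $H$. Its parabolic and Levi subgroups are obtained from those of $\tilde G$ by intersection. Reduced norms are surjective, so $\tilde G=\tilde G^1L$ for every Levi subgroup $L$. Consequently $i$ and $r$ commute with restriction to these subgroups.

### 3.1 Known results

**Theorem 3.1.** *Let $\pi$ be an irreducible cuspidal representation of $\tilde G$. Its supercuspidal support is the conjugacy class of one pair $(L,\tau)$. The representation $i_P^{\tilde G}\tau$ has no irreducible cuspidal subquotient other than $\pi$, and $\pi$ occurs with multiplicity one.*

It suffices to know this for each factor. For finite $F$, see [Ja] and [V1, III.2]. For local $F$, see [MS1, §§6 and 8]; the multiplicity one statement is also recalled in [MS2].

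**Proposition 3.2.**

1. *An irreducible representation of $\tilde G$ restricts to $H$ as a finite direct sum of irreducible representations, which are conjugate under $\tilde G$. Every irreducible representation of $H$ occurs in such a restriction.*
2. *Let $H_0\supset H$ be open of finite index in $\tilde G$. Let $\pi_1,\pi_2$ be constituents of the restrictions to $H_0$ of irreducible representations of $\tilde G$. If they have a common constituent on $H$, then $\pi_2\cong\pi_1\chi$ for a character $\chi$ of $\tilde G/H$.*

*Proof.* Part (1) is Clifford theory for finite $F$. For local $F$ of any characteristic it is [HV2, Theorem 3.2 and Corollary 3.5].

For (2) we follow [Ta] and [Cui1]. The abelian group $H_0/H$ acts on the non-zero finite-dimensional space $\mathrm{Hom}_H(\pi_1,\pi_2)$. A common eigenvector gives $\pi_2\cong\pi_1\chi$ for a smooth character $\chi$ of $H_0/H$. This character extends to $\tilde G/H$, because $k^\times$ is divisible. ∎

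In (1), if one constituent is cuspidal, then all are, and so is the representation of $\tilde G$.

### 3.2 An intermediate subgroup

**Lemma 3.3.** *Let $L$ be a Levi subgroup of $\tilde G$ and $L'=L\cap H$. Let $\tau$ be an irreducible representation of $L$, and $\tau'$ a constituent of $\tau|_{L'}$. There are an open subgroup $L_0\supset L'$ of finite index in $L$ and a representation $\sigma$ of $L_0$ such that*
$$\tau\cong\mathrm{Ind}_{L_0}^L\sigma,\qquad \sigma|_{L'}\cong\tau'.$$

*Proof.* Consider the pairs $(L_0,\sigma)$ satisfying the first condition. The index $[L:L_0]$ is bounded by the length of $\tau|_{L'}$, so we can choose a pair of maximal index.

An $L'$-subrepresentation of $\sigma$ is finitely generated, so its stabiliser in $L_0$ is open. By maximality, $\sigma$ is not a direct sum of two or more non-zero $L'$-subrepresentations permuted transitively by $L_0$. In particular $\sigma|_{L'}$ is isotypic, say $\tau''\otimes V$ with $V$ finite-dimensional.

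Each $g\in L_0$ acts as $B_g\otimes A_g$, where $A_g\in\mathrm{GL}(V)$ is defined up to a scalar. The $A_g$ act irreducibly on $V$. They commute up to scalars, because $L_0/L'$ is abelian.

If $\dim V>1$, some $A_g$ is not scalar. Its eigenspaces are permuted by all the $A_h$. By irreducibility they span $V$ and are permuted transitively, and there are at least two of them. This contradicts maximality.

So $\sigma|_{L'}$ is irreducible. Replacing $\sigma$ by an $L$-conjugate, we get $\sigma|_{L'}\cong\tau'$. ∎

Put $H_0=HL_0$. Then $H_0\cap L=L_0$ and $\tilde G/H_0=L/L_0$. By transitivity of induction,
$$i_P^{\tilde G}\tau\cong\mathrm{Ind}_{H_0}^{\tilde G}\; i_{P\cap H_0}^{H_0}\sigma. \tag{3}$$

**Proposition 3.4.** *Suppose that $\tau=\mathrm{Ind}_{L_0}^L\sigma$ is supercuspidal, and that $i_P^{\tilde G}\tau$ has an irreducible cuspidal subquotient $\pi$. Then $i_{P\cap H_0}^{H_0}\sigma$ has exactly one irreducible cuspidal subquotient $c(\sigma)$. It does not depend on $P$, and it has the following properties.*

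1. *$\mathrm{Ind}_{H_0}^{\tilde G}c(\sigma)\cong\pi$.*
2. *For $g\in L$, we have $c({}^g\sigma)={}^gc(\sigma)$. This is isomorphic to $c(\sigma)$ only if $g\in L_0$.*
3. *$c(\sigma\chi)=c(\sigma)\chi$ for every character $\chi$ of $\tilde G/H$.*
4. *$c({}^n\sigma)=c(\sigma)$ for every $n\in N_H(L)$.*

*Proof.* Let $\xi$ be an irreducible representation of $H_0$. The restriction of $\mathrm{Ind}_{H_0}^{\tilde G}\xi$ to $H_0$ is a sum of conjugates of $\xi$. So the subquotients of $\mathrm{Ind}_{H_0}^{\tilde G}\xi$ are all cuspidal if $\xi$ is, and none is cuspidal otherwise. Theorem 3.1 and formula (3) now give the existence and uniqueness of $c(\sigma)$, and property (1). Independence of $P$ is Lemma A.1.

Properties (3) and (4), and the first assertion of (2), follow by transport of structure. Finally,
$$k=\mathrm{End}_{\tilde G}(\pi)=\bigoplus_{g\in L/L_0}\mathrm{Hom}_{H_0}\big(c(\sigma),{}^gc(\sigma)\big),$$
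which gives the second assertion of (2). ∎

## 4 Supercuspidal support

### 4.1 First description of supercuspidal support

We keep the notation of Section 3. The next argument is the one used for $\mathrm{SL}_n(F)$ in [Cui1].

**Proposition 4.1.** *Let $\pi'$ be an irreducible cuspidal representation of $H$, and let $(L_1',\tau_1')$, $(L_2',\tau_2')$ be in its supercuspidal support. After conjugating the second pair in $H$, there is a supercuspidal pair $(L,\tau)$ of $\tilde G$ such that:*

- *$L_1'=L_2'=L\cap H$;*
- *$\tau_1'$ and $\tau_2'$ are constituents of $\tau|_{L\cap H}$;*
- *$i\tau$ has an irreducible cuspidal subquotient.*

*Proof.* Write $L_j'=L_j\cap H$, and choose an irreducible representation $\tau_j$ of $L_j$ containing $\tau_j'$. It is supercuspidal: otherwise, by restriction, $\tau_j'$ would occur in a properly induced representation of finite length.

The representation $\pi'$ occurs in the restriction of an irreducible subquotient $\pi_j$ of $i\tau_j$, and $\pi_j$ is cuspidal. By Proposition 3.2(2), we can twist $\tau_2$ by a character of $\tilde G/H$ so that $\pi_1\cong\pi_2$. By Theorem 3.1, the pairs $(L_j,\tau_j)$ are then conjugate under $\tilde G=HL_2$, hence under $H$. ∎

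### 4.2 Uniqueness of supercuspidal support

**Theorem 4.2.** *The group $H$ has unique supports.*

*Proof.* We first reduce to cuspidal representations. An irreducible $\pi'$ has a parabolic restriction with an irreducible cuspidal quotient $\rho$, on a Levi subgroup $M'$. Suppose that $\pi'$ occurs in $i\tau'$ with $\tau'$ supercuspidal. By the geometric lemma, $\rho$ occurs in a representation of $M'$ induced from a conjugate of $\tau'$. So every pair in the support of $\pi'$ is conjugate to a pair in the support of $\rho$. Since $M'$ has the same form as $H$, we may assume that $\pi'$ is cuspidal.

Take two pairs in the support of $\pi'$. By Proposition 4.1, we may write them as $(L',\tau')$ and $(L',{}^g\tau')$, where $g\in L$ and $\tau'\subset\tau|_{L'}$. Let $\pi$ be the cuspidal subquotient of $i\tau$, and choose $L_0$, $\sigma$, $H_0$ as in §3.2.

Since $\sigma|_{L'}=\tau'$, the restriction of $i\sigma$ to $H$ is $i\tau'$. So $\pi'$ occurs in the restriction of an irreducible subquotient of $i\sigma$. That subquotient is cuspidal, hence equal to $c(\sigma)$. In the same way $\pi'$ occurs in $c({}^g\sigma)={}^gc(\sigma)$. By Proposition 3.2(2), there is a character $\chi$ of $\tilde G/H$ such that
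$${}^gc(\sigma)\cong c(\sigma)\chi. \tag{4}$$

Inducing (4) to $\tilde G$ gives $\pi\cong\pi\chi$. Thus $(L,\tau\chi)$ is in the support of $\pi$. By Theorem 3.1, $\tau\chi\cong{}^n\tau$ for some $n\in N_{\tilde G}(L)$, and we may take $n\in H$. Restricting to $L_0$, we find $x\in L$ such that
$$\sigma\chi\cong{}^{nx}\sigma. \tag{5}$$

Combining (4), (5) and Proposition 3.4, we obtain
$${}^gc(\sigma)\cong c(\sigma\chi)=c({}^{nx}\sigma)=c({}^x\sigma)={}^xc(\sigma).$$
By Proposition 3.4(2), $x\in gL_0$. So (5) becomes ${}^g\sigma\cong{}^{n^{-1}}(\sigma\chi)$. As $\chi$ is trivial on $L'$, restriction to $L'$ gives ${}^g\tau'\cong{}^{n^{-1}}\tau'$. The two pairs are therefore conjugate in $H$. ∎

*Proof of Theorem 1.2.* Put $\mathbf B=\prod_i\mathrm{Res}_{F_i/F}\mathrm{GL}_{m_i}(D_i)$, so that $\mathbf B_{\rm ad}=\mathbf G_{\rm ad}$. Let
$$\mathbf H=\mathbf G\times_{\mathbf G_{\rm ad}}\mathbf B .$$
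This is a central extension of $\mathbf G$ by the induced torus $\prod_i\mathrm{Res}_{F_i/F}\mathbb G_m$. Hence $\mathbf H$ is connected reductive, and $H\to G$ is surjective by Hilbert's Theorem 90.

The simply connected group $\mathbf B_{\rm der}$ maps onto $\mathbf H_{\rm der}$, and the composite of this map with $\mathbf H\to\mathbf B$ is the inclusion. So $\mathbf H\to \mathbf B$ is an isomorphism on derived groups. With $\mathbf T=\mathbf H/\mathbf H_{\rm der}$, it follows that $\mathbf H\to\mathbf B\times\mathbf T$ is a closed embedding. Theorem 4.2 therefore applies to $H$.

Inflation from $G$ to $H$ commutes with parabolic induction. It preserves supercuspidality: if a subquotient of $i\rho$, with $\rho$ irreducible, is trivial on the central kernel, then so is $\rho$. Two pairs in the support of a representation of $G$ thus inflate to conjugate pairs, and so they are conjugate. ∎

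### 4.3 Non-uniqueness for $p$-adic groups

Let $F$ be local and $\mathbf G$ any connected reductive group. For a parahoric subgroup $K$, let $K^+$ be its pro-unipotent radical. The next statement extends Dat's result [Da2] for unramified groups, and follows his strategy.

**Proposition 4.3.** *If $K/K^+$ has a simple module $\varphi$ with mixed support, then $G$ has an irreducible representation with mixed support.*

*Proof.* Let $\pi$ be an irreducible quotient of $\mathrm{ind}_K^G\varphi$, and let $(\bar M,\tau)$ be in the support of $\varphi$. We show that the support of $\pi$ contains a pair $(M,\rho)$ with $a(M)=a(\bar M)$.

Let $K_1\subset K$ be the inverse image of a parabolic subgroup with Levi component $\bar M$. Then $\pi$ is a subquotient of $V=\mathrm{ind}_{K_1}^G\tau$. By [MP, §6], there is a Levi subgroup $M$ with $a(M)=a(\bar M)$ such that $K_M=K_1\cap M$ is a maximal parahoric subgroup of $M$, with reductive quotient $\bar M$.

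For every smooth representation $X$ and every parabolic subgroup $Q$ with Levi component $M$, the projection
$$X^{K_1^+}\longrightarrow (r_QX)^{K_M^+}$$
is an isomorphism of $K_M$-modules [Da1, §§3 and 6]. By second adjointness [DHKM], it follows that
$$V\cong i_P^GW,\qquad W=\mathrm{ind}_{K_M}^M\tau,$$
where $P$ is opposite to $Q$.

We next replace $W$ by a quotient of finite length. Write $\pi=V_1/V_2$, and fix an open pro-$p$ subgroup $J$ with $\pi^J\ne0$. Let $\mathfrak z$ be the image in $\mathrm{End}_G(V)$ of the centre of the category of smooth representations. By [DHKM, Theorem 1.2], $\mathfrak z$ is a finitely generated $k$-algebra and $V^J$ is a finite $\mathfrak z$-module. A maximal ideal $\mathfrak n$ of $\mathfrak z$ kills $\pi$. By the Artin–Rees lemma,
$$\mathfrak n^NV^J\cap V_1^J\subset V_2^J\quad\text{for some }N.$$

Let $\Lambda$ be a cocompact lattice in $A_M$. The algebra $k[\Lambda]$ acts on $W$, hence on $V$ by $G$-endomorphisms. Let $I$ be the annihilator in $k[\Lambda]$ of the finite-dimensional space $V^J/\mathfrak n^NV^J$. Then $I$ has finite codimension, and $(IV\cap V_1)^J\subset V_2^J$. Hence $IV\cap V_1$ has zero image in $\pi$. So $\pi$ is a subquotient of $V/IV=i_P^G(W/IW)$.

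Let $\mathcal N$ be the normaliser of $K_M$ in $M$. The group $\Lambda K_M$ has finite index in $\mathcal N$. So $W/IW$ is compactly induced from a finite-dimensional representation of $\mathcal N$, whose restriction to $K_M$ has only conjugates of $\tau$ as constituents.

Each irreducible subquotient of this representation of $\mathcal N$ is a supercuspidal type of level zero. It therefore induces to an irreducible supercuspidal representation of $M$ [HV1, Theorems 1.1 and 1.3]. Thus $W/IW$ has finite length with supercuspidal constituents, and $\pi$ occurs in $i_P^G\rho$ for one of them. ∎

Applied to a hyperspecial subgroup, this finishes the proof of Theorem 1.3.

*Proof of Theorem 1.4.* One implication is Theorem 1.2. Suppose that $\mathbf G$ is not of inner type A. If $F$ is finite, apply Proposition 2.8. If $\mathbf G$ is unramified, apply Propositions 2.8 and 4.3 to a hyperspecial subgroup.

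Now let $F$ be local and $n\ge23$. It suffices to find a parahoric subgroup whose reductive quotient has an absolutely simple factor of rank at least $11$, not of inner type A.

Let $\mathcal D$ be the affine Dynkin diagram of $\mathbf G$ over the maximal unramified extension of $F$, with its Frobenius action. Every proper stable subdiagram is the Dynkin diagram of such a quotient, up to interchanging types $B$ and $C$. We use the tables of [Ti, §§3.5 and 4].

If $\mathbf G$ is of type ${}^2A_n$ and splits over an unramified extension, then $\mathcal D$ is a cycle with $n+1$ vertices, on which Frobenius acts by a reflection. Delete a fixed vertex, or two adjacent vertices that are exchanged. This leaves type ${}^2A_m$ with $m\ge n-1$.

In all other cases $\mathcal D$ is a chain with a double bond or a fork at each end. By deleting an end we mean deleting its one or two terminal vertices. For ramified ${}^2A_n$, the diagram has $\lceil n/2\rceil+1$ vertices and Frobenius preserves the ends. For the remaining types it has at least $n$ vertices.

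- If Frobenius preserves the ends, delete one of them. This leaves type $B$, $C$, $D$ or ${}^2D$, of rank at least $\lceil n/2\rceil-1$.
- If Frobenius exchanges the ends, delete both. This leaves type ${}^2A_m$ with $m\ge n-4$.

In every case the rank is at least $11$. ∎

## Appendix A. Independence of the parabolic subgroup

The group $H_0$ of §3.2 is not given as the group of points of an algebraic group, so we prove the following standard property for it.

**Lemma A.1.** *Suppose that $\tau=\mathrm{Ind}_{L_0}^L\sigma$ is irreducible and cuspidal. Let $P,Q$ be parabolic subgroups of $\tilde G$ with Levi component $L$. Then the representations $i_P\sigma$ and $i_Q\sigma$ of $H_0$ have the same composition factors.*

*Proof.* For finite $F$ they are isomorphic by [HL], since $H_0$ has a split $BN$-pair of characteristic $p$.

Let $F$ be local, and let $\Psi$ be the torus of unramified $k$-characters of $L$. For $\psi$ in a dense open subset of $\Psi$, two properties hold.

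1. The representations $i_P^{\tilde G}(\tau\psi)$ and $i_Q^{\tilde G}(\tau\psi)$ are irreducible and isomorphic. Indeed, the cuspidal factors of $\tau\psi$ are pairwise unlinked [MS1, §§2 and 7].
2. No non-trivial element of $N_{\tilde G}(L)/L$ fixes $\tau\psi$.

Fix such a $\psi$. By (3), the representations $i_P(\sigma\psi)$ and $i_Q({}^g\sigma\,\psi)$, for $g\in L$, are irreducible. Restricting the isomorphism in (1) to $H_0$ gives $i_P(\sigma\psi)\cong i_Q({}^g\sigma\,\psi)$ for some $g$.

Now apply $r_P$ and the geometric lemma ([BZ, Theorem 5.2]; for $k$-representations, see the appendix of [Cui1]). We get $\sigma\psi\cong{}^w({}^g\sigma\,\psi)$ for some $w\in N_{\tilde G^1}(L)$. Inducing to $L$ and using (2), we see that $w\in L\cap \tilde G^1\subset L_0$. Hence ${}^g\sigma\cong\sigma$, and $i_P(\sigma\psi)\cong i_Q(\sigma\psi)$.

Let $J\subset H_0$ be an open pro-$p$ subgroup, and $f$ an element of the Hecke algebra of $(H_0,J)$. Choosing representatives for $(P\cap H_0)\backslash H_0/J$ identifies all the spaces $i_P(\sigma\psi)^J$ with one finite-dimensional space. The matrix of $f$ on it is a regular function of $\psi$. The same is true for $Q$.

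The two characteristic polynomials of $f$ agree on a dense subset of $\Psi$, hence at $\psi=1$. By the Brauer–Nesbitt theorem, $(i_P\sigma)^J$ and $(i_Q\sigma)^J$ have the same composition factors. Since $J$ is arbitrary, the lemma follows. ∎
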